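\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\srm}{\mathrm{s}}
\newcommand{\hrm}{\mathrm{h}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\Brm}{\mathrm{B}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
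\renewcommand{\Im}{\operatorname{Im}}

\title{Small-Dispersion Universality for the Benjamin-Ono Equation\\ with Sobolev Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blackstone, Miller, and Mitchell found universal profiles for the Benjamin-Ono equation with small dispersion $\epsilon$ at the two edges of a dispersive shock wave and at the gradient catastrophe, assuming generic rational initial data. We prove all three results, with the same error terms, for any initial datum in $H^1(\R)$ that is smooth near the relevant characteristic intercepts. For data in $H^s(\R)$, $\frac12<s<1$, they hold with an additional error $O(\epsilon^{s-1/2})$, and at the catastrophe this exponent is optimal. We also treat catastrophes of every finite order and extend the multiphase asymptotics to non-rational data. Finally, we prove two conjectures of the same authors: the Pearcey profile has no singularities, and it solves the nonlocal Painlev\'e-type equation of Masoero, Raimondo, and Antunes. The proofs use a $\dbar$ argument to reduce G\'erard's explicit formula to a finite linear system.
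\end{abstract}

\section{Introduction}
The subject of this paper is the limit $\epsilon\downarrow0$ of the solution $u=u(t,x;\epsilon)$ of the Cauchy problem for the Benjamin-Ono equation,
\begin{equation}
\partial_tu+\partial_x(u^2)=\epsilon\partial_x|D_x|u,\qquad u(0,x;\epsilon)=u_0(x),\qquad x\in\R,
\label{eq:BO}
\end{equation}
in which
\begin{equation}
|D_x|f(x):=-\frac1\pi\,\mathrm{P.V.}\int_\R\frac{f'(y)\,\dd y}{y-x}.
\label{eq:absD}
\end{equation}
Throughout, $u_0$ is real-valued and belongs to $H^s(\R)$ for some $s>\frac12$. The problem is globally well-posed in this space \cite{IK}, so $u$ is continuous. Our error terms involve the exponent
\[
\gamma:=\min\{s-\tfrac12,1\}.
\]
To avoid a logarithm we assume $s\ne\frac32$; for data in $H^{3/2}$ any smaller $s$ may be used.

For $\epsilon=0$, \eqref{eq:BO} is the inviscid Burgers equation. The intercepts of its characteristic lines through $(t,x)$ are the real roots of
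\[
p(y)=p(y;t,x):=y-x+2tu_0(y),
\]
and the values of $u_0$ at these roots are the branches of the multivalued Burgers solution. Points $(t,x)$ with a multiple root form the caustic locus.

\begin{definition}[admissible point]
A point $(t,x)$ with $t>0$ is \emph{admissible} if $u_0$ is of class $C^\infty$ near each real root of $p(\cdot\,;t,x)$ and each of these roots has finite multiplicity.
\end{definition}

If $u_0$ is real-analytic, for instance rational, then every point with $t>0$ is admissible. At an admissible point there is an odd number of real roots $y_0\ge\dots\ge y_{2J}$, counted with multiplicity, and we put
\begin{equation}
g(y):=\frac{p(y)}{\prod_{k=0}^{2J}(y-y_k)}>0,\qquad
\Phi(y):=\frac1{2\pi}\int_0^\infty\ln\left(\frac{g(y+\xi)}{g(y-\xi)}\right)\frac{\dd\xi}{\xi}.
\label{eq:Phi}
\end{equation}

The weak limit of $u$ is the alternating sum of the Burgers branches. Miller and Xu \cite{MX} proved this for soliton ensembles. G\'erard \cite{G23} proved it for general data by means of his explicit solution formula \cite{G22}; see also \cite{Chen}. Pointwise asymptotics after breaking have so far relied on the determinantal form that this formula takes for rational data \cite{BGGM1}. In that setting, Blackstone, Gassot, G\'erard, and Miller \cite{BGGM2} showed that away from the caustics $u$ is within $O(\epsilon)$ of a modulated multiphase wave of Dobrokhotov and Krichever \cite{DK}. They left the non-rational case open, and explained why rational approximation does not settle it. Blackstone, Miller, and Mitchell \cite{BMM} then found the profiles at the soliton edge, the harmonic edge, and the gradient catastrophe. Both papers also require the non-real roots of $p$ to be simple. A recent survey is \cite{GGM}.

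We remove the rationality assumption, and with it the condition on non-real roots, from all four results. The limiting formul\ae\ in these four cases are due to \cite{BMM,BGGM2}. What is new is their range of validity and the method of proof.

\subsection{Asymptotic behavior near the soliton edge}
Let $K\subset(0,\infty)$ be a compact interval and $x_\srm:K\to\R$ a continuous function. Suppose that each point $(t,x_\srm(t))$ is admissible, and that its real roots are a double root $y_\srm(t)$ and a simple root $y_0(t)>y_\srm(t)$. With $\Phi$ computed at this point, set
\begin{gather*}
u_0^\Brm:=u_0(y_0),\qquad c(t):=2\big(u_0(y_\srm)-u_0(y_0)\big)>0,\\
k_\srm:=2t[-\tfrac12u_0''(y_\srm)]^{1/3}>0,\qquad \lambda:=\Phi'(y_\srm).
\end{gather*}

\begin{theorem}[universality at the soliton edge]\label{thm:sol}
Let $L(\xi;c):=2c/(1+c^2\xi^2)$. Uniformly for $t\in K$ and bounded $X_\srm:=(x-x_\srm(t))/(k_\srm\epsilon^{2/3})$,
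\[
u(t,x;\epsilon)=u_0^\Brm+L\left(\epsilon^{-1/3}k_\srm\frac{\Ai(X_\srm)}{\Ai'(X_\srm)}+2t\lambda;\,c(t)\right)+O(\epsilon^{1/3}+\epsilon^\gamma).
\]
The second term is understood to vanish at the zeros of $\Ai'$.
\end{theorem}

\subsection{Asymptotic behavior near the harmonic edge}
Suppose instead that $x_\hrm:K\to\R$ is continuous, that each $(t,x_\hrm(t))$ is admissible, and that its real roots are a double root $y_\hrm(t)$ and a simple root $y_2(t)<y_\hrm(t)$. Set $u_2^\Brm:=u_0(y_2)$, $u_\hrm^\Brm:=u_0(y_\hrm)$, $k_\hrm:=2t[\frac12u_0''(y_\hrm)]^{1/3}>0$, and
\[
\Theta:=(u_2^\Brm-u_\hrm^\Brm)(x-x_\hrm(t))+\big((u_2^\Brm)^2-(u_\hrm^\Brm)^2\big)t+\int_{y_\hrm}^{y_2}u_0(y)\,\dd y.
\]

\begin{theorem}[universality at the harmonic edge]\label{thm:har}
Uniformly for $t\in K$ and bounded $X_\hrm:=(x-x_\hrm(t))/(k_\hrm\epsilon^{2/3})$,
\[
u(t,x;\epsilon)=u_2^\Brm+\epsilon^{1/6}\sqrt{\frac{2(u_2^\Brm-u_\hrm^\Brm)}{\pi k_\hrm}}\,\frac{\cos(\epsilon^{-1}\Theta+\varphi)}{|\Ai(\ee^{\ii\pi/3}X_\hrm)|}+O(\epsilon^{1/3}+\epsilon^\gamma),
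\]
where $\varphi:=\arg\Ai(\ee^{\ii\pi/3}X_\hrm)-\frac{5\pi}{12}+\Phi(y_\hrm)-\Phi(y_2)$ and $\Phi$ is computed at $(t,x_\hrm(t))$.
\end{theorem}

\subsection{Asymptotic behavior near the critical point}
\subsubsection{Formulation of main results}
Let $(t_\cc,x_\cc)$ be an admissible point with a single real root $y_\cc$, of multiplicity $n=2J+1\ge3$. The generic catastrophe is the case $J=1$. Put
\[
u_\cc:=u_0(y_\cc),\qquad k_\cc:=2t_\cc\left(\frac{u_0^{(n)}(y_\cc)}{(n+1)!}\right)^{1/(n+1)}>0,\qquad \cH(\zeta):=\zeta^{n+1}-T\zeta^2-X\zeta.
\]
For $j=0,\dots,J$, let $W_j$ be the contour that comes from infinity to $0$ along $\arg\zeta=\frac{(4j+3)\pi}{4J+4}$ and returns to infinity along $\arg\zeta=-\frac{\pi}{4J+4}$. Define
\begin{equation}
M_{jk}:=\int_{W_j}\zeta^k\ee^{-\ii\cH(\zeta)}\dd\zeta,\qquad \tau_J(T,X):=\det(M_{jk})_{j,k=0}^J,\qquad U_J:=-2\Im\partial_X\log\tau_J.
\label{eq:tauJ}
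\end{equation}

\begin{theorem}[universality at a gradient catastrophe of any order]\label{thm:cat}
The function $\tau_J$ has no zeros with $T\in\R$ and $\Im X\ge0$. Uniformly for bounded values of
\[
T:=\frac{t-t_\cc}{k_\cc^2\,\epsilon^{(n-1)/(n+1)}},\qquad X:=\frac{x-x_\cc-2u_\cc(t-t_\cc)}{k_\cc\,\epsilon^{n/(n+1)}},
\]
we have
\begin{equation}
u(t,x;\epsilon)=u_\cc+\frac{\epsilon^{1/(n+1)}}{k_\cc}U_J(T,X)+O(\epsilon^{2/(n+1)}+\epsilon^\gamma).
\label{eq:cat}
\end{equation}
\end{theorem}

\begin{theorem}[the Pearcey profile]\label{thm:conj}
The integral
\[
\tau(T,X):=\int_{\infty\ee^{-7\pi\ii/8}}^{\infty\ee^{-3\pi\ii/8}}\ee^{\ii(\zeta^4-T\zeta^2-X\zeta)}\dd\zeta
\]
has no zeros with $T\in\R$ and $\Im X\ge0$. The function $U:=-2\Im\partial_X\log\tau$ equals $U_1$, and on all of $\R^2$ it satisfies
\begin{equation}
X-2TU+4U^3-6U|D_X|U-3|D_X|U^2-4\partial_X^2U=0.
\label{eq:string}
\end{equation}
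\end{theorem}

\begin{theorem}[optimality of the exponent]\label{thm:sharp}
Let $\frac12<s<1$, and let $u_0\in C_c^\infty(\R)$ satisfy the hypothesis of Theorem~\ref{thm:cat} with $J=1$. Let $I$ be a bounded open interval with $\bar I\subset(y_\cc,\infty)$. There are real $w\in H^s(\R)$, supported in $\bar I$ and of arbitrarily small norm, such that for the datum $u_0+w$ the error in \eqref{eq:cat} at $(t_\cc,x_\cc)$ is not $O(\epsilon^{\gamma'})$ for any $\gamma'>s-\frac12$.
\end{theorem}

\subsubsection{Comparison with earlier results}
In \cite{BMM}, \eqref{eq:cat} is proved for $J=1$ and generic rational data, away from the possible real zeros of $\tau$. It is conjectured there that no such zeros exist and that $U$ solves \eqref{eq:string}, an equation derived formally in \cite{MRA}. Theorem~\ref{thm:conj} proves both conjectures.

For $s=1$ the errors in Theorems~\ref{thm:sol}, \ref{thm:har}, and \ref{thm:cat} (with $J=1$) are those of \cite{BMM}. By Theorem~\ref{thm:sharp}, the last of these error bounds fails in every $H^s$ with $\frac12<s<1$. Convergence of $k_\cc\epsilon^{-1/4}(u-u_\cc)$ to $U$ holds for $s>\frac34$ and can fail for $s<\frac34$. By contrast, the analogous theorems of Claeys and Grava for the Korteweg-de Vries equation \cite{CG1,CG2,CG3} assume analytic data with a single hump.

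\subsection{Asymptotic behavior away from the caustics}
At an admissible point with simple roots $y_0>\dots>y_{2J}$, write $u_k^\Brm:=u_0(y_k)$. For $1\le j\le J$ define $\vartheta_j\in\R$ and $\Gamma_j>0$ by
\begin{gather*}
\vartheta_j:=\frac1{2t\epsilon}\int_{y_{2j}}^{y_{2j-1}}p(y)\,\dd y+\frac\pi2+\Phi(y_{2j})-\Phi(y_{2j-1}),\\
\Gamma_j^2:=\frac{u^\Brm_{2j}-u^\Brm_0}{u^\Brm_{2j-1}-u^\Brm_0}\cdot\frac{\prod_{k\ne j}|u^\Brm_{2j}-u^\Brm_{2k}|\,|u^\Brm_{2j-1}-u^\Brm_{2k-1}|}{\prod_{k}|u^\Brm_{2j}-u^\Brm_{2k-1}|\,|u^\Brm_{2j-1}-u^\Brm_{2k}|},
\end{gather*}
where $1\le k\le J$. Let $\mathbf A$ be the $J\times J$ matrix with entries $\Gamma_j\ee^{\ii\vartheta_j}\delta_{jk}+(u^\Brm_{2j-1}-u^\Brm_{2k})^{-1}$.

\begin{theorem}[multiphase asymptotics]\label{thm:multi}
On every compact set of admissible points, $u$ remains uniformly bounded as $\epsilon\downarrow0$. If the set avoids the caustic locus, then uniformly on it
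\[
u(t,x;\epsilon)=u_0^\Brm+\sum_{j=1}^J(u^\Brm_{2j}-u^\Brm_{2j-1})+2\Re\sum_{j,k=1}^J(\mathbf A^{-1})_{jk}+O(\epsilon^\gamma).
\]
\end{theorem}

For rational data and $\gamma=1$ this is the main theorem of \cite{BGGM2}, where the profile is written using $\partial_x\log\det\mathbf A$. The reduction in Section~\ref{sec:setup} applies at every admissible point. We solve the resulting linear system only in the four cases above; in particular, we do not compute the profile on a caustic lying inside an oscillatory region.

\section{Setup}\label{sec:setup}
We may assume that $s\le2$. We use the notation
\[
\hbar:=2t\epsilon,\qquad\delta:=\epsilon^\gamma,\qquad v:=2tu_0,\qquad z=y+\ii\sigma,\qquad\jy:=(1+y^2)^{1/2},\qquad D:=-\ii\partial.
\]
The projections onto the Hardy spaces $L^2_\pm$ of the half-planes $\C_\pm$ are $\Pi_\pm$. We write $f^*(z):=\overline{f(\bar z)}$, and $\Sigma(Q)$ is the sum of the roots of a polynomial $Q$. We will twice use the fact that
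\begin{equation}
f,\ (y-\ii)f-c\in L^2\quad\Longrightarrow\quad(y-\ii)\Pi_-f-\Pi_-[(y-\ii)f-c]\ \text{ is constant.}
\label{eq:const}
\end{equation}
Indeed, this difference lies in $\jy L^2$ and its Fourier transform is supported at the origin.

\subsection{Solution formula for the Benjamin-Ono equation}
\begin{theorem}[G\'erard {\cite{G22}, \cite[Section 2]{G23}}]\label{thm:G}
Let $u_0\in L^2\cap L^\infty$ be real, and let $t,\eta>0$ and $x\in\R$. Put $\beta:=2t\,\Pi_+u(t,x+\ii\eta;\epsilon)$. Then there is $f\in L^2_+$ such that, in the sense of distributions,
\[
(y-x-\ii\eta-\hbar D)f+\beta+\Pi_+(vf)=\Pi_+v.
\]
\end{theorem}
This is the resolvent equation of \cite{G22,G23} multiplied by $2t$. We have used that the adjoint of multiplication by $y$ on $L^2_+$ acts by $f\mapsto yf+\hat f(0^+)/(2\pi\ii)$. The explicit formula is the assertion that this constant equals $\beta$.

Since $2\Re\beta\to2tu(t,x;\epsilon)$ as $\eta\downarrow0$, for each $(t,x,\epsilon)$ we can fix $\eta$ so that
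\begin{equation}
0<\eta\le\hbar^3,\qquad|2\Re\beta-2tu(t,x;\epsilon)|\le\epsilon.
\label{eq:eta}
\end{equation}
With $F:=1-f$ and $\cD:=\hbar D+\ii\eta$, the equation becomes
\begin{equation}
pF-\cD F=G\quad\text{on }\R,\qquad G:=y-x-\ii\eta+\beta+\Pi_-(vF).
\label{eq:RH}
\end{equation}
This is a scalar Riemann-Hilbert problem whose jump is a differential operator. For rational $u_0$ the function $G$ is rational, and this is the origin of the determinants in \cite{BGGM1}. In general we will show that $G$ is close to a known function times a polynomial.

\begin{lemma}\label{lem:qual}
For fixed parameters, $F$ and $F'/(z+\ii)$ are bounded and continuous on $\overline{\C_+}$, and $G/(z-\ii)$ is bounded and continuous on $\overline{\C_-}$.
\end{lemma}
\begin{proof}
Let $S$ be a real primitive of $p$. The function $\ee^{-\ii S/\hbar}f$ is in $L^2$ and its derivative is in $L^2+L^\infty$, so $F$ is bounded and continuous. The equation gives $f'\in\jy L^2$. Hence $F/(y\pm\ii)\in H^1$ and $vF/(y-\ii)\in H^{\min\{s,1\}}$. The claim for $G$ follows from \eqref{eq:const}. By \eqref{eq:RH}, the function $F'/(y+\ii)\in L^2_+$ is then bounded and continuous on $\R$, hence on $\overline{\C_+}$.
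\end{proof}

\subsection{The limit $\epsilon\to0$}
\subsubsection{Factorization of the characteristic function}
Fix an admissible point $(t_0,x_0)$ whose roots have total multiplicity $n=2J+1$. Let $\Omega_j$ be the union of the open intervals of radius $j\rho$ about these roots. We take $\rho>0$ so small that the intervals forming $\Omega_5$ are disjoint and $u_0$ is smooth on them.

We use the Malgrange preparation theorem \cite[Theorem 7.5.5]{H}. It states that a smooth real family of functions of $y$, near a zero of order $m$ of one member, is a smooth nonvanishing function times a monic real polynomial of degree $m$ with smooth coefficients. Applying it at each root, we get a compact neighborhood $\mathcal V$ of $(t_0,x_0)$ on which
\[
p(y;t,x)=P(y;t,x)\,g(y;t,x),\qquad g>0\ \text{ on }\R.
\]
Here $P$ is a monic real polynomial of degree $n$, smooth in $(t,x)$, whose roots are within $\rho/2$ of the roots at $(t_0,x_0)$, and $g$ is smooth for $y\in\Omega_5$. If $p$ has $n$ real roots with multiplicity, then $g$ is the function in \eqref{eq:Phi}. From now on the constants $C,c>0$ are independent of $(t,x)\in\mathcal V$, of $\eta$, and of small $\epsilon$. Outside $\Omega_1$ we have $|p|\ge c\jy$.

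Let $\phi:=\ln((1+y^2)^Jg)$. Expanding at infinity shows that $\phi$ and $y\phi-(\Sigma(P)-x)$ lie in $H^s$. Set
\[
\phi_\pm:=\Pi_\pm\phi,\qquad g_\pm:=(z\pm\ii)^{-J}\ee^{\phi_\pm},\qquad\text{so that}\quad g=g_+g_-,\quad g_+=g_-^*.
\]
The functions $g_\pm$ are analytic in $\C_\pm$, smooth up to $\Omega_5$, and smooth in $(t,x)$. By \eqref{eq:const} there is a constant $c_-$ with $(y-\ii)\phi_--c_-\in H^s\cap L^2_-$. Taking real parts gives
\begin{equation}
2\Re c_-=\Sigma(P)-x.
\label{eq:cminus}
\end{equation}
Now $\Im\phi_-(y)=\frac1{2\pi}\int_0^\infty(\phi(y+\xi)-\phi(y-\xi))\,\dd\xi/\xi$, and the same integral with $\ln(1+y^2)$ in place of $\phi$ equals $\frac\pi2+\arg(y-\ii)$. Therefore, when $g$ is as in \eqref{eq:Phi},
\begin{equation}
g_-(y)=\ii^J\sqrt{g(y)}\,\ee^{\ii\Phi(y)},\qquad y\in\R.
\label{eq:gminus}
\end{equation}
For rational $g$, such a splitting is used in \cite{BMM} to rewrite the phase constants.

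\subsubsection{Non-analytic extensions}
As in the $\dbar$ steepest descent method of McLaughlin and Miller \cite{MM}, we replace analytic continuation by an extension whose $\dbar$ derivative is small. Fix $\varrho\in C_c^\infty(\R)$ equal to $1$ near $0$, and set
\[
\cE w(y+\ii\sigma):=[\ee^{-\sigma D}\varrho(\sigma D)w](y).
\]
This is convolution with a Schwartz kernel of unit mass at scale $|\sigma|$. For $w\in H^s$ it converges uniformly to $w$ as $\sigma\to0$. Over an open interval where $w$ is smooth, $\cE w$ is \emph{almost analytic}: it is smooth up to $\R$, and $\dbar\cE w$ vanishes there to infinite order. The multiplier of $\dbar\cE$ is $\frac\ii2\xi\ee^{-\sigma\xi}\varrho'(\sigma\xi)$. Hence, if $V$ is a real primitive of $v$,
\begin{equation}
\|\dbar\cE w(\cdot+\ii\sigma)\|_{L^2}\le C|\sigma|^{s-1}\|w\|_{H^s},\qquad\|\dbar\cE V(\cdot+\ii\sigma)\|_{L^2}\le C|\sigma|^s.
\label{eq:ext}
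\end{equation}
Also $\partial_\sigma\cE V\to\ii v$ uniformly as $\sigma\to0$.

The function $b:=(y+\ii)(\ee^{-\phi_-}-1)+c_-$ belongs to $H^s$ and is smooth on $\Omega_5$. Let $\chi_0$ be a smooth cutoff equal to $1$ for $\sigma\le\frac12$ and to $0$ for $\sigma\ge1$. We extend $1/g_-$ to $\overline{\C_+}$ by
\[
B(z):=(z-\ii)^J\left(1+\frac{\chi_0(\sigma)\cE b(z)-c_-}{z+\ii}\right),
\]
and we extend $p$ to a thin upper strip by $\tilde p:=Pg_+/B$. We extend the primitive $S=\frac12(y-x)^2+V$ of $p$ to $\overline{\C_-}$ by $\tilde S:=\frac12(z-x)^2+\cE V$, and we put $E:=\ee^{-(\ii\tilde S+\eta z)/\hbar}$. Then \eqref{eq:RH} reads
\begin{equation}
(\ii\hbar EF)'=EG\quad\text{on }\R.
\label{eq:ODE}
\end{equation}
Fix $\sigma_0>0$, much smaller than $\rho$, such that for $0\le\sigma\le2\sigma_0$ we have $|B|\ge c\jy^J$ and
\begin{align}
|\tilde p(y+\ii\sigma)-p(y)|&\le\tfrac12|p(y)|&&\text{if }y\notin\Omega_1,\label{eq:ptilde}\\
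|E(y-\ii\sigma)|&\le|E(y)|\,\ee^{-c\sigma\jy/\hbar}&&\text{if }y\notin\Omega_1\text{ and }p(y)>0.\label{eq:Edecay}
\end{align}

\subsubsection{Reduction to a polynomial}
\begin{proposition}\label{prop:red}
For $(t,x)\in\mathcal V$ and small $\epsilon$ there is a monic polynomial $Q$ of degree $J+1$, with uniformly bounded coefficients, such that
\begin{gather}
2t\,u(t,x;\epsilon)=x+\Sigma(P)-2\Re\Sigma(Q)+O(\epsilon),\label{eq:trace}\\
G=g_-Q+O(\delta)\quad\text{in }C^k(\Omega_3)\text{ for every }k.\label{eq:GQ}
\end{gather}
\end{proposition}

\begin{proof}
We define $Q$ through Liouville's theorem and then close an a priori estimate for $F$. Let $\cM$ be the least constant such that, for $0<\sigma\le1$,
\begin{equation}
|F(z)|+|F'(z)|\le\cM\jy\times\begin{cases}(\sigma+\hbar)^{-3/2},&y\notin\Omega_2,\\ \sigma^{-n-2},&y\in\Omega_2.\end{cases}
\label{eq:M}
\end{equation}
It is finite by Lemma~\ref{lem:qual}.

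\medskip\noindent\emph{(i) A Cauchy transform.}
Set $\mu:=-(z+\ii)^{-1}\cD F\,\dbar(\chi_0\cE b)$ for $0<\sigma<1$ and $\mu:=0$ elsewhere, and let
\[
r(z):=\frac1\pi\iint\frac{\mu(\zeta)}{z-\zeta}\,\dd A(\zeta),\qquad\text{so that }\dbar r=\mu.
\]
By \eqref{eq:ext}, \eqref{eq:M}, and almost analyticity over $\Omega_5$,
\begin{equation}
\mathfrak m(\sigma):=\|\mu(\cdot+\ii\sigma)\|_{L^2}\le C\hbar\cM\big(\sigma^{s-1}(\sigma+\hbar)^{-3/2}+1\big),\qquad\int_0^1\mathfrak m\,\dd\sigma\le C\delta\cM.
\label{eq:mu}
\end{equation}
We claim that for all $\sigma\in\R$ and $k\ge0$,
\begin{equation}
\|r(\cdot+\ii\sigma)\|_{L^2}+(|\sigma|+\hbar)^{1/2}\|r(\cdot+\ii\sigma)\|_{L^\infty}+\|r\|_{C^k(\Omega_3\times[-\frac14,\frac14])}\le C_k\delta\cM.
\label{eq:r}
\end{equation}
The $L^2$ bound holds because convolution with $(y+\ii a)^{-1}$ has norm $2\pi$ on $L^2$ for every real $a\neq0$.

For the $L^\infty$ bound, Cauchy-Schwarz gives $|r(z)|\le C\int_0^1|\sigma-\sigma'|^{-1/2}\mathfrak m(\sigma')\,\dd\sigma'$. The range $|\sigma-\sigma'|\ge\frac14(|\sigma|+\hbar)$ is covered by \eqref{eq:mu}. The remaining range contributes at most $C\hbar\cM(|\sigma|+\hbar)^{s-2}$, where $s>\frac12$ is used when $|\sigma|\le\hbar$. This range is empty unless $|\sigma|\le2$, and then $\hbar(|\sigma|+\hbar)^{s-3/2}\le C\delta$.

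For the $C^k$ bound, Cauchy's estimates show that over $\Omega_4$ every derivative of $\mu$ is $O(\hbar\cM\sigma^j)$ for all $j$. Split $\mu$ with a smooth cutoff supported in $\Omega_4$ and equal to $1$ near $\overline{\Omega_3}$. The near part contributes $O(\hbar\cM)$, and the far part contributes $O(\int\mathfrak m\,\dd\sigma)$ by Cauchy-Schwarz. This proves \eqref{eq:r}.

\medskip\noindent\emph{(ii) The polynomial.}
Define $\Psi:=Pg_+F-B\,\cD F$ on $\overline{\C_+}$ and $\Psi:=G/g_-$ on $\overline{\C_-}$. By \eqref{eq:RH} the two definitions agree on $\R$, and $\dbar\Psi=(z-\ii)^J\mu$. So $\Psi-(z-\ii)^Jr$ is entire and of polynomial growth. Thus
\begin{equation}
\Psi=Q+(z-\ii)^Jr
\label{eq:Psi}
\end{equation}
for a polynomial $Q$. As $z\to\infty$ along the negative imaginary axis, $r\to0$ and
\[
\Psi=(z-\ii)^J\big(1-c_-/z+o(1/z)\big)\big(z-x-\ii\eta+\beta+o(1)\big).
\]
Hence $Q$ is monic of degree $J+1$, and $-\Sigma(Q)=\beta-x-\ii\eta-\ii J-c_-$. Together with \eqref{eq:eta} and \eqref{eq:cminus}, this gives \eqref{eq:trace}.

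Let $\|Q\|$ be the largest modulus of a coefficient of $Q$, and put $\cN:=\|Q\|+\delta\cM$. Extend $G$ to $0\le\sigma\le2\sigma_0$ by $G:=\Psi/B=\tilde pF-\cD F$. For $|\sigma|\le2\sigma_0$,
\begin{equation}
|G(z)|\le C\big(\cN\jy+|r(z)|\big)\le C\cN\jy(|\sigma|+\hbar)^{-1/2}.
\label{eq:Gbound}
\end{equation}
In (iii)--(vi) we prove that $\cM\le C\cN$.

\medskip\noindent\emph{(iii) Propagation where $p>0$.}
Let $[a,a']\subset\R\setminus\Omega_1$ be an interval on which $p>0$. Stokes' formula on the rectangle of depth $\sigma_0$ below it gives
\begin{equation}
\int_a^{a'}EG\,\dd y=\left(\int_a^{a-\ii\sigma_0}-\int_{a'}^{a'-\ii\sigma_0}\right)EG\,\dd z+O\big(\hbar^s\cN|E(a)|\big).
\label{eq:Stokes}
\end{equation}
Indeed, the bottom side is exponentially small by \eqref{eq:Edecay}. By \eqref{eq:ext}, \eqref{eq:Edecay}, the $L^2$ bound in \eqref{eq:r}, and the first inequality in \eqref{eq:Gbound}, the area integral of $G\,\dbar E$ is at most
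\[
\frac{C\cN|E(a)|}{\hbar}\int_0^{\sigma_0}\sigma^s\big(1+(\hbar/\sigma)^{3/2}\big)\ee^{-c\sigma/\hbar}\,\dd\sigma\le C\hbar^s\cN|E(a)|.
\]
The vertical integrals are $O(\hbar^{1/2}\cN|E(a)|)$. On the unbounded component where $p>0$ we let $a'\to+\infty$, so that $E(a')\to0$. Then \eqref{eq:ODE} yields
\begin{equation}
|F(y)|\le C\hbar^{-1/2}\cN
\label{eq:Freal}
\end{equation}
on that component. On a bounded component of $\R\setminus\Omega_1$ where $p>0$, \eqref{eq:Stokes} shows that \eqref{eq:Freal} holds everywhere once it holds at one point.

\medskip\noindent\emph{(iv) A rough bound.}
Integrating \eqref{eq:ODE} to the left from the unbounded component of (iii) gives $|F|\le C\hbar^{-1}\cN\jy^2$ on $\R$. By the maximum principle,
\begin{equation}
|F(z)|\le C\hbar^{-1}\cN|z+\ii|^2\quad\text{on }\overline{\C_+}.
\label{eq:crude}
\end{equation}
So $|\cD F|\le C\cN\jy^2/\sigma$ for $0<\sigma\le3$, and \eqref{eq:Psi} gives $|PF|\le C\cN\jy^{n+1}/\sigma$ there. For $0<\sigma\le2$, the mean of $\ln|P|$ over the circle of radius $\sigma/2$ about $z$ is at least $n\ln(c\sigma\jy)$, by Jensen's formula. Since $\ln|F|$ is subharmonic,
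\begin{equation}
|F(z)|\le C\cN\jy\sigma^{-n-1},\qquad0<\sigma\le2.
\label{eq:weak}
\end{equation}
By Cauchy's estimate, \eqref{eq:M} therefore holds with $C\cN$ in place of $\cM$ if $y\in\Omega_2$ or $\sigma\ge\sigma_0/2$.

\medskip\noindent\emph{(v) The flux identity.}
Multiplying \eqref{eq:RH} by $\bar F$ and taking imaginary parts gives
\begin{equation}
\tfrac12\hbar(|F|^2)'=\Im(G\bar F)+\eta|F|^2.
\label{eq:flux}
\end{equation}
On bounded sets the last term is $O(\hbar\cN^2)$, by \eqref{eq:eta} and \eqref{eq:crude}. The function $GF^*$ is analytic in $\C_-$ and is $O(\cN^2|\sigma|^{-n-2})$ on bounded subsets of $-1<\sigma<0$. If $\chi\in C_c^\infty(\R)$, Stokes' formula with a compactly supported almost analytic extension of $\chi$ thus gives $\int\chi G\bar F\,\dd y=O(\cN^2)$. Hence
\[
\hbar\int_\R\chi'|F|^2\,\dd y=O(\cN^2).
\]
Let $\chi$ rise from $0$ to $1$ inside a given bounded component where $p>0$, and return to $0$ inside the unbounded one. Then \eqref{eq:Freal} must hold at some point of the bounded component. By (iii), it holds for all $y\notin\Omega_1$ with $p(y)>0$.

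\medskip\noindent\emph{(vi) Closing the estimate.}
Since $F$ is analytic, on vertical lines in the upper strip it satisfies
\begin{equation}
\hbar\partial_\sigma F+(\tilde p-\ii\eta)F=G.
\label{eq:vert}
\end{equation}
Let $y\notin\Omega_1$. If $p(y)>0$ we integrate upward from $\sigma=0$, using \eqref{eq:Freal}. If $p(y)<0$ we integrate downward from $\sigma=2\sigma_0$, using \eqref{eq:weak}. By \eqref{eq:ptilde}, in both cases the Duhamel kernel is at most $\hbar^{-1}\ee^{-c\jy|\sigma-\sigma'|/\hbar}$. With \eqref{eq:Gbound} this gives
\[
|F(z)|\le C\cN(\sigma+\hbar)^{-1/2},\qquad y\notin\Omega_1,\quad0\le\sigma\le\sigma_0.
\]
For $y\notin\Omega_2$ and $\sigma\le\sigma_0/2$ we deduce that $|F'|\le C\cN\jy(\sigma+\hbar)^{-3/2}$, from \eqref{eq:vert} if $\sigma\le\hbar$ and from Cauchy's estimate otherwise.

We have shown that $\cM\le C\cN=C\|Q\|+C\delta\cM$. For small $\epsilon$ it follows that $\cM\le C\|Q\|$ and $\cN\le2\|Q\|$.

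By \eqref{eq:r}, the factor $(|\sigma|+\hbar)^{-1/2}$ in \eqref{eq:Gbound} can now be replaced by $\omega(\sigma):=1+\delta(|\sigma|+\hbar)^{-1/2}$. Since $\hbar^{s-1}\le C\omega(0)$, repeating (iii) and (vi) gives
\begin{equation}
|F(z)|\le C\cN\omega(\sigma),\quad0\le\sigma\le\sigma_0,\quad\text{over the two unbounded components of }\R\setminus\Omega_1.
\label{eq:refined}
\end{equation}

\medskip\noindent\emph{(vii) Boundedness of $Q$.}
Suppose that $\cN\to\infty$ along a sequence with $\epsilon\to0$ and $(t,x)\in\mathcal V$. Along a subsequence, $P\to P_\infty$ and $Q/\cN\to Q_\infty\ne0$ with $\deg Q_\infty\le J$. By \eqref{eq:r}, \eqref{eq:Psi}, and \eqref{eq:weak},
\[
\cN^{-2}GF^*\to Z:=Q_\infty Q_\infty^*/P_\infty
\]
locally uniformly in $-1<\sigma<0$. In particular, the real rational function $Z$ has only real poles. The bound used in (v) shows that the boundary values converge as distributions.

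By \eqref{eq:flux} and \eqref{eq:refined}, $\hbar\cN^{-2}|F|^2$ then converges to a compactly supported measure $\nu\ge0$ with $\nu'=2\Im Z(\cdot-\ii0)$. So $\langle\nu',y^k\rangle$ is $2\pi$ times the sum of the residues of $z^kZ(z)$ in $\C$. The case $k=0$ shows that the coefficient of $z^J$ in $Q_\infty$ vanishes, so that $Z=O(z^{-3})$. The case $k=1$ then shows that $\nu(\R)=0$. Hence $\nu=0$, so $Z$ has no poles, and $Z=0$. This is a contradiction.

Thus $\cN$ and $\cM$ are bounded, and \eqref{eq:GQ} follows from \eqref{eq:r} and \eqref{eq:Psi}.
\end{proof}

\begin{remark}\label{rem:unif}
All estimates in this section are uniform over data $u_0+w$, where $w$ is real, vanishes on $\Omega_5$, and is sufficiently small in $H^s$. Such a perturbation leaves $P$ unchanged and preserves the bounds on $p$, $\phi$, and $b$.
\end{remark}

\subsection{Structure of the proofs}
It remains to find $J+1$ linear conditions that determine $Q$. To each root at $(t_0,x_0)$, of multiplicity $m$ say, we assign a real \emph{center} $a=a(t,x)$ within $\rho/2$ of it. We assume that
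\begin{equation}
p^{(j)}(a;t,x)=O(\hbar^{(m-j)/(m+1)}),\qquad0\le j<m.
\label{eq:window}
\end{equation}
For $m=1$ we always take $a$ to be the root of $p(\cdot\,;t,x)$. Let $S_a$ and $G_a$ be the Taylor polynomials of $S$ and $G|_\R$ at $a$ of degree $N:=3(n+1)$. We take $\rho$ so small that, on $|z-a|\le3\rho$, the terms of $S_a$ and $\tilde S$ of order above $m+1$ are negligible beside the term of order $m+1$.

Call $\theta$ a \emph{valley} at $a$ if $p^{(m)}(a)\ee^{\ii(m+1)\theta}\in-\ii\R_+$, and an \emph{upper valley} if also $0<\theta<\pi$. If $p>0$ on the component of $\R\setminus\Omega_1$ to the right of $a$, then $\theta_a^+:=-\frac\pi{2(m+1)}$ is a valley. If $p>0$ on the component to its left, then $\theta_a^-:=-\pi+\frac\pi{2(m+1)}$ is a valley. For valleys $\theta,\theta'$ put
\[
I_a(\theta):=\int\ee^{-\ii S_a(z)/\hbar}G_a(z)\,\dd z,\qquad I_a(\theta,\theta'):=I_a(\theta')-I_a(\theta),
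\]
where the path leaves $a$ along $\arg(z-a)=\theta$ and stops at $|\sigma|=\sigma_0$.

\begin{lemma}[contour conditions]\label{lem:cond}
Let $\theta$ be an upper valley at the center $a$.
\begin{enumerate}
\item[(a)] If $\theta'$ is another upper valley at $a$, then $I_a(\theta,\theta')=O(\epsilon^2)$.
\item[(b)] If $a$ is the right-most center, then $I_a(\theta,\theta_a^+)=O(\epsilon^s)$.
\item[(c)] Let $a'$ be the next center to the right of $a$, and let $\theta'$ be an upper valley at $a'$. If $p>0$ on the component of $\R\setminus\Omega_1$ between them, then $I_a(\theta,\theta_a^+)+I_{a'}(\theta_{a'}^-,\theta')=O(\epsilon^s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:window} and Young's inequality, along any valley
\begin{equation}
|\ee^{-\ii S_a(z)/\hbar}|\le C\ee^{-c|z-a|^{m+1}/\hbar}.
\label{eq:dom}
\end{equation}
By \eqref{eq:r} and \eqref{eq:Psi}, $\tilde p$ and $G$ are almost analytic near $a$, with uniformly bounded derivatives. Hence $\tilde p-S_a'$ and $G-G_a$ are $O(|z-a|^N)$. Along an upper valley we integrate the identity
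\[
(\ii\hbar\ee^{-\ii S_a/\hbar}F)'=\ee^{-\ii S_a/\hbar}\big(G+(S_a'-\tilde p+\ii\eta)F\big).
\]
Using \eqref{eq:eta}, \eqref{eq:crude}, and \eqref{eq:dom}, we obtain
\begin{equation}
\ii\hbar E(a)F(a)=-I_a(\theta)+O(\hbar^2).
\label{eq:upper}
\end{equation}
This proves (a).

For (c), apply Stokes' formula to $EG\,\dd z$ on the trapezoid of depth $\sigma_0$ below $[a,a']$ whose slanted sides have the directions $\theta_a^+$ and $\theta_{a'}^-$. In the part with $|y-a|\le2\rho$ we have $|\arg(z-a)|\le\frac\pi{2(m+1)}$. There \eqref{eq:window} gives
\[
\partial_\sigma\Im\tilde S\ge c|z-a|^m-C\hbar^{m/(m+1)},\qquad\text{so}\qquad|E|\le C\ee^{-c|\sigma|^{m+1}/\hbar}.
\]
As $\tilde S$ is almost analytic there, this part of the area integral is $O(\hbar^2)$. The same holds near $a'$. The rest of the area integral is $O(\hbar^s)$, as in \eqref{eq:Stokes}, and the bottom side is exponentially small. On the slanted sides, passing to Taylor polynomials and dropping $\eta$ costs $O(\hbar^2)$. Therefore
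\begin{equation}
\int_a^{a'}EG\,\dd y=I_a(\theta_a^+)-I_{a'}(\theta_{a'}^-)+O(\hbar^s),
\label{eq:trap}
\end{equation}
and (c) follows from \eqref{eq:ODE} and \eqref{eq:upper}. For (b), make the right side of the trapezoid vertical and send it to $+\infty$. The terms at $a'$ then disappear from \eqref{eq:ODE} and \eqref{eq:trap}.
\end{proof}

By \eqref{eq:dom}, after rescaling $z-a$ by $\hbar^{1/(m+1)}$ we may expand the integrands in powers of this scale and extend the paths to infinity. At a simple root $a$ with $\pm p'(a)>0$, the integral between the two valleys, oriented from left to right, is
\begin{equation}
\ee^{\mp\ii\pi/4}\sqrt{\frac{2\pi\hbar}{|p'(a)|}}\,\ee^{-\ii S(a)/\hbar}\big(G(a)+O(\epsilon)\big).
\label{eq:simple}
\end{equation}
Each asymptotic formula is now proved in two steps. First we expand the integrals in Lemma~\ref{lem:cond}. Then we use \eqref{eq:GQ} to solve for $Q$, and substitute into \eqref{eq:trace}. Uniformity on compact sets follows by covering them with finitely many neighborhoods $\mathcal V$.

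\section{Analysis near the soliton edge. Proof of Theorem~\ref{thm:sol}}
\subsection{Step 1: Expansions of integrals}
Take $y_\srm=y_\srm(t)$ as the center of the double root, so that \eqref{eq:window} holds. Write $X=X_\srm$, $\ell:=2t\epsilon^{1/3}/k_\srm$, and $\varkappa:=p'''(y_\srm)/(6p''(y_\srm))$. For $z=y_\srm+\ell\zeta$,
\[
-\hbar^{-1}\big(S_{y_\srm}(z)-S(y_\srm)\big)=\tfrac13\zeta^3+X\zeta+\tfrac12\ell\varkappa\zeta^4+O(\ell^2|\zeta|^5).
\]
The upper valleys are $\frac{5\pi}6$ and $\frac\pi6$. The integral of $\zeta^k\ee^{\ii(\zeta^3/3+X\zeta)}$ from the first to the second is $2\pi(-\ii)^k\Ai^{(k)}(X)$, and $\Ai^{(4)}=2\Ai'+X^2\Ai$. After division by $1+\frac\ii2\ell\varkappa X^2$, Lemma~\ref{lem:cond}(a) becomes
\begin{equation}
G(y_\srm)\Ai(X)-\ii\ell\big(G'(y_\srm)-\varkappa G(y_\srm)\big)\Ai'(X)=O(\ell^2).
\label{eq:solcond}
\end{equation}
By Lemma~\ref{lem:cond}(b) and \eqref{eq:simple}, $G=O(\delta)$ at the simple root, which is $y_0(t)+O(\ell^2)$.

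\subsection{Step 2: Determination of the polynomial}
Since $x-x_\srm(t)=O(\ell^2)$, we may evaluate $P$ and $g_-$ at $(t,x_\srm(t))$ with errors $O(\ell^2)$. At that point $P=(y-y_\srm)^2(y-y_0)$ and $2\varkappa=(y_\srm-y_0)^{-1}+g'(y_\srm)/g(y_\srm)$. The condition at the simple root gives
\[
Q=(z-y_0)(z-y_\srm-d)+O(\ell^2+\delta)
\]
for some bounded $d\in\C$. By \eqref{eq:gminus} and $y_0-y_\srm=tc(t)$,
\[
\kappa:=\frac{g_-'(y_\srm)}{g_-(y_\srm)}+\frac1{y_\srm-y_0}-\varkappa=\ii\lambda-\frac1{2tc(t)}.
\]
Inserting \eqref{eq:GQ} in \eqref{eq:solcond}, we find
\[
d\,(\Ai-\ii\ell\kappa\Ai')+\ii\ell\Ai'=O\big(\ell^2+\delta(|\Ai|+\ell|\Ai'|)\big).
\]
Since $\Re\kappa\ne0$ and the zeros of $\Ai$ are simple, $|\Ai-\ii\ell\kappa\Ai'|\ge c(|\Ai|+\ell|\Ai'|)\ge c\ell$. Hence
\[
\frac d{2t}=\frac1{-1/c(t)+\ii\xi}+O(\ell+\delta),\qquad\xi:=\epsilon^{-1/3}k_\srm\frac{\Ai(X)}{\Ai'(X)}+2t\lambda.
\]
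Finally, \eqref{eq:trace} gives $u=u_0^\Brm-t^{-1}\Re d+O(\ell^2+\delta)=u_0^\Brm+L(\xi;c(t))+O(\ell+\delta)$.\qed

\section{Analysis near the harmonic edge. Proof of Theorem~\ref{thm:har}}
\subsection{Step 1: Expansions of integrals}
Take $y_\hrm=y_\hrm(t)$ as the center of the double root, and write $X=X_\hrm$ and $\ell:=2t\epsilon^{1/3}/k_\hrm$. With $z=y_\hrm+\ell\zeta$, the limiting exponential is $\ee^{-\ii(\zeta^3/3-X\zeta)}$. Its integrals from the valley $\frac\pi2$ to $-\frac\pi6$ and from $-\frac{5\pi}6$ to $\frac\pi2$ are, respectively,
\[
A_0(X)=2\pi\ee^{-\ii\pi/3}\Ai(\ee^{-\ii\pi/3}X),\qquad A_1(X)=2\pi\ee^{\ii\pi/3}\Ai(\ee^{\ii\pi/3}X).
\]
They do not vanish for real $X$, and their Wronskian is $A_0'A_1-A_0A_1'=2\pi\ii$. The corresponding integrals in Lemma~\ref{lem:cond} equal
\begin{equation}
\ell\,\ee^{-\ii S(y_\hrm)/\hbar}\big[G(y_\hrm)(A_j+O(\ell))-\ii\ell G'(y_\hrm)A_j'+O(\ell^2)\big],\qquad j=0,1.
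\label{eq:harint}
\end{equation}
So Lemma~\ref{lem:cond}(b) gives
\begin{equation}
G(y_\hrm)=\ii\ell G'(y_\hrm)A_0'/A_0+O(\ell^2+\epsilon^{1/6}\delta).
\label{eq:har1}
\end{equation}
For $j=1$ the bracket in \eqref{eq:harint} is then $-2\pi\ell G'(y_\hrm)/A_0+O(\ell^2+\epsilon^{1/6}\delta)$.

The simple root is $a=y_2+O(\ell^2)$, so $S(a)=S(y_2)+O(\ell^4)$. Integrating $p$ gives $S(y_2)-S(y_\hrm)=2t\Theta$. Therefore Lemma~\ref{lem:cond}(c) and \eqref{eq:simple} yield
\begin{equation}
G(y_2)=\ell^2\sqrt{\frac{p'(y_2)}{2\pi\hbar}}\;\frac{\ee^{7\pi\ii/12}\ee^{\ii\Theta/\epsilon}}{\Ai(\ee^{-\ii\pi/3}X)}\,G'(y_\hrm)+O(\epsilon^{1/2}+\delta).
\label{eq:har2}
\end{equation}

\subsection{Step 2: Determination of the polynomial}
As before, we evaluate $P$ and $g_-$ on the edge, where $P=(y-y_2)(y-y_\hrm)^2$. From \eqref{eq:GQ}, \eqref{eq:har1}, and \eqref{eq:har2} we get $Q(y_\hrm)=O(\ell+\delta)$ and $Q(y_2)=O(\epsilon^{1/6}+\delta)$. Consequently
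\[
G'(y_\hrm)=g_-(y_\hrm)(y_\hrm-y_2)+O(\epsilon^{1/6}+\delta),\qquad\Sigma(Q)=y_2+y_\hrm+\frac{Q(y_2)}{y_\hrm-y_2}+O(\ell+\delta).
\]
Substitution in \eqref{eq:har2} and \eqref{eq:trace} gives
\[
u=u_2^\Brm+\frac{\ell^2}t\sqrt{\frac{p'(y_2)}{2\pi\hbar}}\,\Re\left(\frac{g_-(y_\hrm)}{g_-(y_2)}\,\frac{\ee^{-5\pi\ii/12}\ee^{\ii\Theta/\epsilon}}{\Ai(\ee^{-\ii\pi/3}X)}\right)+O(\ell+\delta).
\]
By \eqref{eq:gminus}, the argument of the expression in parentheses is $\Theta/\epsilon+\varphi$. Moreover $p'(y_2)=(y_\hrm-y_2)^2g(y_2)$ and $\hbar\ell^{-3}=\frac12p''(y_\hrm)=(y_\hrm-y_2)g(y_\hrm)$. Hence
\[
\frac{\ell^2}t\sqrt{\frac{p'(y_2)g(y_\hrm)}{2\pi\hbar\,g(y_2)}}=\frac1t\sqrt{\frac{(y_\hrm-y_2)\ell}{2\pi}}=\epsilon^{1/6}\sqrt{\frac{2(u_2^\Brm-u_\hrm^\Brm)}{\pi k_\hrm}},
\]
which is the stated amplitude.\qed

\section{Analysis near the gradient catastrophe point. Proofs of Theorems~\ref{thm:cat}--\ref{thm:sharp}}
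\subsection{Step 1: Expansions of integrals}
Take $y_\cc$ as the center. We have $p(y_\cc)=-(x-x_\cc-2u_\cc(t-t_\cc))$, $p'(y_\cc)=1-t/t_\cc$, and $p^{(j)}(y_\cc)=0$ for $2\le j<n$. So \eqref{eq:window} holds. Put $\ell:=2t_\cc\epsilon^{1/(n+1)}/k_\cc$ and $z=y_\cc+\ell\zeta$. Then
\[
\hbar^{-1}\big(S_{y_\cc}(z)-S(y_\cc)\big)=\cH(\zeta)+O\big(\ell(1+|\zeta|)^{n+2}\big).
\]
The contours $W_j$ run from the $J+1$ upper valleys to $\theta^+_{y_\cc}$. Write $G_k:=G^{(k)}(y_\cc)/k!$. Since $\epsilon^s/\ell=O(\ell^J\delta)$, Lemma~\ref{lem:cond}(b) gives
\begin{equation}
\sum_{k=0}^{J+1}\big(M_{jk}+O(\ell)\big)\ell^kG_k=O\big(\ell^J(\ell^2+\delta)\big),\qquad j=0,\dots,J.
\label{eq:catsys}
\end{equation}

\subsection{Step 2: Determination of the polynomial}
The first assertion of Theorem~\ref{thm:cat} is equivalent to the following lemma.

\begin{lemma}\label{lem:nonzero}
Let $T\in\R$ and $\Im X\ge0$. If $q$ is a polynomial of degree at most $J$ and $\int_{W_j}q\,\ee^{-\ii\cH}\dd\zeta=0$ for $j=0,\dots,J$, then $q=0$.
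\end{lemma}
\begin{proof}
Let $\theta_j:=\frac{(4j+3)\pi}{4J+4}$ for $-1\le j\le J$. By hypothesis, the entire function
\[
f(\zeta):=-\ii\,\ee^{\ii\cH(\zeta)}\int_{\infty\ee^{\ii\theta_j}}^\zeta q(\xi)\ee^{-\ii\cH(\xi)}\dd\xi
\]
does not depend on $j$. It solves $\cH'f+\ii f'=q$. From a large $\zeta$ with $|\arg\zeta-\theta_j|\le\pi/(n+1)$, the valley $\theta_j$ can be reached along a path on which $\ii\cH$ describes a ray of direction $\frac\pi4$ or $-\frac\pi4$ and $|\cH|\ge c|\cH(\zeta)|$. Integration by parts on this path gives $f=(q/\cH')(1+o(1))$. These sectors cover $\overline{\C_+}$, so this relation holds uniformly there.

As in \eqref{eq:flux}, on $\R$ we have
\begin{equation}
\tfrac12(|f|^2)'=\Im(q\bar f)+(\Im X)|f|^2.
\label{eq:flux2}
\end{equation}
Let $q_J$ be the coefficient of $\zeta^J$ in $q$. Integrate \eqref{eq:flux2} over $[-R,R]$, deform the integral of $qf^*$ to the lower semicircle, and let $R\to\infty$. The result is
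\[
0=\frac{\pi|q_J|^2}{n+1}+(\Im X)\|f\|_{L^2}^2.
\]
If $\Im X>0$, then $f=0$. If $\Im X=0$, then $q_J=0$, so $\zeta qf^*=O(\zeta^{-2})$ in $\overline{\C_-}$. Multiplying \eqref{eq:flux2} by $\zeta$ and arguing in the same way gives $\|f\|_{L^2}=0$. In both cases $q=0$.
\end{proof}

Hence there is a unique monic polynomial $\zeta^{J+1}+\pi_J\zeta^J+\dots+\pi_0$ whose integrals against $\ee^{-\ii\cH}$ vanish on all the $W_j$. Since $\partial_XM_{jk}=\ii M_{j,k+1}$, Cramer's rule gives $\pi_J=\ii\partial_X\log\tau_J$. Thus $U_J=2\Re\pi_J$.

The matrix $(M_{jk})_{j,k=0}^J$ has a bounded inverse for bounded real $(T,X)$. Solving \eqref{eq:catsys}, we get
\[
G_J=\ell\pi_JG_{J+1}+O(\ell^2+\delta),\qquad G_k=O(\ell^2+\ell\delta)\quad(k<J).
\]
Write $Q=\sum_kQ_k(z-y_\cc)^k$ and compare Taylor coefficients in $G/g_-=Q+O(\delta)$. This gives first $G_{J+1}=g_-(y_\cc)+O(\ell+\delta)$, and then
\[
Q_J=\ell\pi_J+O(\ell^2+\delta).
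\]
Now $\Sigma(Q)=(J+1)y_\cc-Q_J$. Also $(t,x)=(t_\cc,x_\cc)+O(\ell^2)$, so $\Sigma(P)=ny_\cc+O(\ell^2)$. Therefore \eqref{eq:trace} gives $u=u_\cc+t_\cc^{-1}\Re Q_J+O(\ell^2)$, which is \eqref{eq:cat}. This proves Theorem~\ref{thm:cat}.\qed

\subsection{The Pearcey profile. Proof of Theorem~\ref{thm:conj}}
Here $J=1$ and $T\in\R$ is fixed. Primes on $\tau$ denote $X$-derivatives. Integration by parts gives
\begin{equation}
4\tau'''+2T\tau'-\ii X\tau=0.
\label{eq:Pearcey}
\end{equation}

\subsubsection{Behavior for large $X$}
Let $-\frac\pi{16}\le\arg X\le\frac{17\pi}{16}$, and define $\zeta_0$ by $4\zeta_0^3=X$ and $\arg\zeta_0=\frac13(\arg X-2\pi)$. Then $\ii\zeta_0^4=|\zeta_0|^4\ee^{\ii\alpha}$, where $\alpha=\frac43\arg X-\frac\pi6$ satisfies $|\alpha|\le\frac{5\pi}4$. For $\zeta=\zeta_0\xi$,
\[
\cH=-3\zeta_0^4+\zeta_0^4h(\xi)-T\zeta_0^2\xi^2,\qquad h(\xi):=\xi^4-4\xi+3.
\]
The critical values of $h$ are $0$ and $3\sqrt3\,\ee^{\pm\ii\pi/6}$. So for $|\alpha'|<\frac{5\pi}6$ the ray $-\ee^{-\ii\alpha'}[0,\infty)$ has two lifts starting at $\xi=1$, which vary continuously with $\alpha'$. For $\alpha'=0$ they form the curve $|\xi|^3=4\sin\theta/\sin4\theta$, where $\theta=\arg\xi\in(-\frac\pi4,\frac\pi4)$. In general they therefore end in the directions $\arg\xi=\pm\frac\pi4-\frac{\alpha'}4$.

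Choose $\alpha'=\frac58\alpha$, so that $|\alpha'|\le\frac{25\pi}{32}$ and $|\alpha-\alpha'|\le\frac{15\pi}{32}$. The two lifts then form a valid contour for $\tau$, on which $\Re(\ii\zeta_0^4h)\le-c|\zeta_0|^4|\xi-1|^2$. Substituting $\xi=1+\varsigma/\zeta_0^2$ and using dominated convergence, we obtain
\[
\int(\zeta-\zeta_0)^k\ee^{\ii\cH}\dd\zeta=\zeta_0^{-k-1}\ee^{\ii\cH(\zeta_0)}\left(\int\varsigma^k\ee^{6\ii\varsigma^2-2\ii T\varsigma}\dd\varsigma+o(1)\right)
\]
as $X\to\infty$, uniformly in the sector. The last integral is over a line on which the integrand decays, and it is nonzero for $k=0$. We conclude that $\tau\not\equiv0$ and that $\tau'/\tau=O(|X|^{1/3})$ in the sector. Also $\tau$ and its derivatives tend to $0$ as $X\to+\infty$, since $\alpha=-\frac\pi6$ there.

\subsubsection{Absence of zeros}
Take the contour of $\tau$ to consist of two rays from $-\ii$, and put $f(z):=\int\ee^{\ii\cH(\zeta)}(z-\zeta)^{-1}\dd\zeta$ over it. This function is analytic near $W_0\cup W_1$ and bounded on it. Integration by parts gives
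\[
\cH'f+\ii f'=\int\frac{\cH'(z)-\cH'(\zeta)}{z-\zeta}\ee^{\ii\cH(\zeta)}\dd\zeta=4\tau z^2+4\ii\tau'z-4\tau''-2T\tau=:q(z).
\]
Thus $q\,\ee^{-\ii\cH}=(\ii f\ee^{-\ii\cH})'$ has zero integral over $W_0$ and $W_1$. The polynomial $q$ is not zero, since otherwise $\tau=\tau'=\tau''=0$ at $X$, and \eqref{eq:Pearcey} would give $\tau\equiv0$. If $\Im X\ge0$, Lemma~\ref{lem:nonzero} forces $\deg q=2$, that is, $\tau\ne0$. Then $\pi_1=\ii\tau'/\tau$, so $U_1=U$.

\subsubsection{The nonlocal equation}
Let $w:=\ii\tau'/\tau$ and $\psi:=\tau''/\tau=Dw-w^2$, so that $U=w+\bar w$ on $\R$. Equation \eqref{eq:Pearcey} reads
\begin{equation}
4D\psi-4w\psi=2Tw+X.
\label{eq:Ric}
\end{equation}
It also shows that $4(\tau''\bar\tau+\tau\bar\tau''-|\tau'|^2)+2T|\tau|^2$ is constant on $\R$. The constant is $0$, by the decay as $X\to+\infty$. Hence
\begin{equation}
|w|^2=\psi+\bar\psi+\tfrac12T\quad\text{on }\R.
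\label{eq:first}
\end{equation}
The functions $w$, $w^2$, and $\psi$ are analytic on $\overline{\C_+}$. By Cauchy's estimates in the sector above, their derivatives are $O(|X|^{-1/3})$ there. Closing the contour in \eqref{eq:absD} shows that $|D_X|$ acts on each of them as $D$. Since $|D_X|$ commutes with conjugation and annihilates constants, \eqref{eq:first} gives
\[
|D_X|U=2\Re(\psi+w^2)=U^2-|w|^2-\tfrac12T,\qquad|D_X|U^2=2\Re D(w^2+2\psi).
\]
Also $-\partial_X^2U=2\Re D(\psi+w^2)$. Using $Dw=\psi+w^2$ and \eqref{eq:Ric}, we get
\begin{align*}
-3|D_X|U^2-4\partial_X^2U&=2\Re D(w^2-2\psi)=2\Re\big(2w^3-Tw-\tfrac12X\big)\\
&=2U^3-6U|w|^2-TU-X.
\end{align*}
Adding $-6U|D_X|U=-6U^3+6U|w|^2+3TU$ yields $-4U^3+2TU-X$. This is \eqref{eq:string}.\qed

\subsection{Optimality. Proof of Theorem~\ref{thm:sharp}}
We work at $(t,x)=(t_\cc,x_\cc)$, with $\Omega_5$ disjoint from $I$. Here $\delta=\epsilon^{s-1/2}$ and $\ell^2=o(\delta)$. Let $\mathcal B$ be a small open ball about $0$ in the $H^s$ closure of the real functions in $C_c^\infty(I)$, so that Remark~\ref{rem:unif} applies. For $w\in\mathcal B$, let $e(w,\epsilon)$ be the error in \eqref{eq:cat} for the datum $u_0+w$. By continuity of the flow, the sets
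\[
\{w\in\mathcal B:\ |e(w,\epsilon)|>\epsilon^{s-1/2+1/j}\text{ for some }\epsilon<1/j\},\qquad j=1,2,\dots,
\]
are open. By Baire's theorem it suffices to show that they are dense.

Fix $w\in\mathcal B\cap C_c^\infty(I)$. Let $S^0$, $E^0$, and $g_-^0$ be the functions associated with $u_0+w$, normalized by $S^0(y_\cc)=0$. Choose a real $\chi\in C_c^\infty(I)$ with $c_0:=\int\chi g_-^0(y-y_\cc)^2\dd y\ne0$. For $A>0$ and $\alpha\in\R$ put
\[
V_\epsilon:=A\hbar^{s+1}\chi\cos(S^0/\hbar+\alpha),\qquad w_\epsilon:=w+V_\epsilon'/(2t_\cc).
\]
Interpolation between $L^2$ and $H^1$ gives $\|w_\epsilon-w\|_{H^s}\le CA$. So it is enough to prove that, for each small $A$,
\begin{equation}
e(w_\epsilon,\epsilon)=A\Re(c_1\ee^{\ii\alpha})\,\delta+o(\delta),\qquad\epsilon\downarrow0,
\label{eq:lower}
\end{equation}
with a constant $c_1\neq0$. Let $F$, $G$, $Q$, and $r$ now refer to the datum $u_0+w_\epsilon$.

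First we improve the error in \eqref{eq:GQ}. Both components of $\R\setminus\Omega_1$ are unbounded. So \eqref{eq:refined} lets us replace $(\sigma+\hbar)^{-3/2}$ by $(\sigma+\hbar)^{-1}\omega(\sigma)$ in \eqref{eq:M} and \eqref{eq:mu}. This gives $\int\mathfrak m\,\dd\sigma=O(\hbar^s+\delta^2)$, and the error in \eqref{eq:GQ} is $o(\delta)$.

Next we compute the error in Lemma~\ref{lem:cond}(b). The proof of Theorem~\ref{thm:cat} shows that $Q\to(z-y_\cc)^2$. Also $w_\epsilon\to w$ in $H^{s'}$ for $s'<s$, and $r\to0$ in $L^2(\R)$. Hence $G\to g_-^0(y-y_\cc)^2$ in $L^2(I)$. We have
\[
E=E^0\big(1-\ii V_\epsilon/\hbar+O(\hbar^{2s}\chi^2)\big).
\]
The proof of \eqref{eq:trap} uses only the analyticity of $G$ in $\C_-$ and its bounds. It therefore applies to $E^0G$ with exponent $2$ in place of $s$, because $S^0$ is smooth. Write the cosine as a sum of two exponentials and apply the Riemann-Lebesgue lemma to the oscillating term. The result is
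\[
\int_{y_\cc}^\infty EG\,\dd y=I_{y_\cc}(\theta_{y_\cc}^+)-R,\qquad R=\tfrac\ii2Ac_0\ee^{\ii\alpha}\hbar^s+o(\hbar^s).
\]
By \eqref{eq:ODE} and \eqref{eq:upper}, both right-hand sides in \eqref{eq:catsys} now equal $R/\ell+O(\ell^3)$. Solving as in Step 2 gives
\[
Q_1=\ell\pi_1+\frac{M_{00}-M_{10}}{\tau_1(0,0)}\,\frac R{\ell^2}+o(\delta).
\]
At $T=X=0$ we have $M_{00}-M_{10}=(\ee^{7\pi\ii/8}-\ee^{3\pi\ii/8})\int_0^\infty\ee^{-\xi^4}\dd\xi\ne0$, and $\hbar^s/\ell^2$ is a constant multiple of $\delta$. Since $u=u_\cc+t_\cc^{-1}\Re Q_1+O(\ell^2)$, this proves \eqref{eq:lower}.\qed

\section{Analysis away from the caustics. Proof of Theorem~\ref{thm:multi}}
The boundedness of $u$ follows from Proposition~\ref{prop:red}. Suppose now that all roots are simple, so that $P=\prod_k(y-y_k)$.

\subsection{Step 1: Expansions of integrals}
The function $p$ is positive on $(y_0,\infty)$ and on the intervals $(y_{2j},y_{2j-1})$, and $p'(y_k)=P'(y_k)g(y_k)$. By \eqref{eq:simple}, \eqref{eq:GQ}, and \eqref{eq:gminus}, parts (b) and (c) of Lemma~\ref{lem:cond} become
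\begin{equation}
Q(y_0)=O(\delta),\qquad\frac{Q(y_{2j-1})}{|P'(y_{2j-1})|^{1/2}}-\ee^{\ii\vartheta_j}\frac{Q(y_{2j})}{|P'(y_{2j})|^{1/2}}=O(\delta),\quad1\le j\le J.
\label{eq:multisys}
\end{equation}

\subsection{Step 2: Determination of the polynomial}
This system for the $J+1$ lower coefficients of $Q$ is invertible for all real phases $\vartheta_j$. We show this by a residue argument of the kind used in \cite{DK}. Let $q$, of degree at most $J$, solve the homogeneous system. Then
\[
\nu_j:=\frac{|q(y_{2j})|^2}{P'(y_{2j})}=-\frac{|q(y_{2j-1})|^2}{P'(y_{2j-1})}\ge0.
\]
So the residues of $qq^*/P$ sum to zero, which forces $\deg q<J$. The residues of $zqq^*/P$ must then sum to zero as well, that is, $\sum_j\nu_j(y_{2j}-y_{2j-1})=0$. Hence $q$ vanishes at every $y_k$, and $q=0$.

By compactness in the phases, the inverse is uniformly bounded. Thus $Q=Q^0+O(\delta)$, where $Q^0$ is the monic solution of \eqref{eq:multisys} with zero right-hand sides. With $Y(z):=\prod_{k=1}^J(z-y_{2k})$, write
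\[
Q^0(z)=(z-y_0)Y(z)\left(1+2t\sum_{k=1}^J\frac{a_k}{z-y_{2k}}\right).
\]
Both $Y'(y_{2j})$ and $Y(y_{2j-1})$ have the sign $(-1)^{j-1}$, and $y_k=x-2tu_k^\Brm$. Therefore
\[
2t\,\frac{(y_{2j}-y_0)\,Y'(y_{2j})\,|P'(y_{2j-1})|^{1/2}}{(y_{2j-1}-y_0)\,Y(y_{2j-1})\,|P'(y_{2j})|^{1/2}}=\Gamma_j,
\]
and the conditions on $Q^0$ read $\mathbf A(a_1,\dots,a_J)^\top=(1,\dots,1)^\top$. Their unique solvability shows that $\mathbf A$ is invertible. Substituting $\Sigma(Q^0)=y_0+\sum_ky_{2k}-2t\sum_ka_k$ in \eqref{eq:trace} gives the stated formula.\qed

\end{document}
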